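\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathscr{E}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Ham}{\mathbb{H}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eP}{e^{\mathrm P}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Pekar Minimizers and the Confined Polaron]{Non-uniqueness of Pekar Minimizers and the Spectrum of the Confined Polaron}
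\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that convexity of the domain does not by itself force uniqueness of Pekar minimizers. In a strongly uniaxial medium uniqueness fails, at a suitable coupling, on every bounded domain in $\R^3$, the ball included. In an isotropic medium it fails on boxes in $\R^4$. We then determine the low-energy spectrum of the strongly coupled polaron on an arbitrary bounded open subset of $\R^3$, assuming neither uniqueness nor non-degeneracy of minimizers.
\end{abstract}

\maketitle

\section{Statement of the Problem and Main Results}

At strong coupling, the ground state energy of the Fr\"ohlich polaron is given to leading order by the minimum of the Pekar functional \cite{DV,LT}. For a polaron confined to a bounded set, Frank and Seiringer \cite{FrS} computed the next term, and Brooks and Mitrouskas \cite{BM} expanded all low-lying eigenvalues. Both works assume that the Pekar minimizer is unique and non-degenerate. Feliciangeli and Seiringer \cite{FeS} verified this for balls, building on \cite{Li,Le}, and uniqueness is conjectured in \cite{FrS,FeS} for all convex domains. We show that the assumptions can fail, even on a ball once the medium is anisotropic, and that the two-term asymptotics can be determined without them.

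Let $\Omega\subset\R^3$ be non-empty, bounded and open. Given a positive definite real matrix $\varepsilon$, let $L_\varepsilon=-\nabla\cdot\varepsilon\nabla$ with Dirichlet boundary conditions on $\Omega$. For $g>0$ and $\psi\in H^1_0(\Omega)$ we consider
\begin{equation}\label{energy}
\En_g(\psi)=T(\psi)-gD(|\psi|^2),\qquad T(\psi)=\int_\Omega|\nabla\psi|^2dx,\qquad D(\rho)=\langle\rho|L_\varepsilon^{-1}|\rho\rangle .
\end{equation}
Minimizers are always taken under the constraint $\|\psi\|_2=1$, and the minimum is denoted by $\eP$. The isotropic functional of \cite{FeS} corresponds to $\varepsilon=1$ and $g=4\pi$. A change of $g$ is equivalent to a dilation of $\Omega$.

Let $\lambda_1$ be the lowest eigenvalue of $-\Delta_\Omega$, and let $\ell$ be the supremum of the lengths of the segments in $\Omega$ parallel to the third axis. Let $a_*\approx11.7$ be the sharp constant \cite{We} in
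\begin{equation}\label{GN}
a_*\int_{\R^2}|u|^4\le 2\int_{\R^2}|\nabla u|^2\int_{\R^2}|u|^2 ,
\end{equation}
and put $g_c=2a_*/\ell$. Our first two results concern uniqueness.

\begin{theo}\label{thmA}
Let $\Omega\subset\R^3$ be any bounded open set and let $0<\theta<(64\ell^2\lambda_1)^{-1}$. For $\varepsilon=\operatorname{diag}(\delta,\delta,1)$ with $\delta>0$ small enough, there is a $g\in[g_c,(1+\theta)g_c]$ such that $\En_g$ has two minimizers $\psi_1,\psi_2$ with
\begin{equation}
\|\nabla\psi_1\|_2\le 8\ell\lambda_1<\frac1{8\ell\theta}\le\|\nabla\psi_2\|_2 .
\end{equation}
\end{theo}

\begin{theo}\label{thmB}
Consider \eqref{energy} with $\varepsilon=1$ on the box $(-\Lambda,\Lambda)^3\times(0,1)\subset\R^4$. For every sufficiently large $\Lambda$ there is a $g>0$ such that $\En_g$ has two minimizers with different kinetic energies.
\end{theo}

We return to $\R^3$ to describe the quantum problem. Let $W=\sqrt g\,L_\varepsilon^{-1/2}$, with integral kernel $v_x(y)=W(x,y)$. Let $\Fock$ be the bosonic Fock space over $L^2(\Omega)$, with the standard commutation relations and number operator $\N$. The Hamiltonian of the confined polaron is
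\begin{equation}\label{ham}
\Ham_\alpha=-\Delta_\Omega-\alpha^{-1}\big(a(v_x)+a^\dagger(v_x)\big)+\alpha^{-2}\N
\end{equation}
on $L^2(\Omega)\otimes\Fock$, defined through its quadratic form. Its classical counterpart is the functional
\begin{equation}
F(\varphi)=\|\varphi\|_2^2+\inf\spec H_\varphi,\qquad H_\varphi=-\Delta_\Omega-2W\varphi,
\end{equation}
on the space $\hh$ of real functions in $L^2(\Omega)$. Its minimum is $\eP$. Its set $\M$ of minimizers is compact, and corresponds bijectively to the minimizers of $\En_g$ modulo phase.

For $\varphi\in\M$ we write $F(\varphi+\eta)=\eP+\langle\eta|1-K_\varphi|\eta\rangle+O(\|\eta\|_2^3)$. The operator $K_\varphi$ is trace class with $0\le K_\varphi\le1$, and we call $\varphi$ \emph{degenerate} if $\|K_\varphi\|=1$. With $\xi=(a+a^\dagger)/2$, we set
\begin{equation}\label{bog}
\B_\varphi=\N-\langle\xi|K_\varphi|\xi\rangle,\qquad z(\varphi)=-\tfrac12\Tr\big(1-\sqrt{1-K_\varphi}\big),\qquad \B=\bigoplus_{\varphi\in\M}\B_\varphi .
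\end{equation}
If $\varphi$ is non-degenerate, the Bogoliubov Hamiltonian $\B_\varphi$ is unitarily equivalent to $z(\varphi)+d\Gamma(\sqrt{1-K_\varphi})$. Otherwise its spectrum is $[z(\varphi),\infty)$. For a self-adjoint operator $X$, let $N(J,X)$ be the rank of its spectral projection onto $J$, and let $\mu_n(X)$ be its $n$-th min-max value.

\begin{theo}\label{thmC}
Let $\Omega\subset\R^3$ be any bounded open set, let $\varepsilon$ and $g$ be arbitrary, and put $\A_\alpha=\alpha^2(\Ham_\alpha-\eP)$. For every bounded open interval $J$,
\begin{equation}\label{count}
\liminf_{\alpha\to\infty}N(J,\A_\alpha)\ge N(J,\B),
\end{equation}
and $N(J,\A_\alpha)\to N(J,\B)$ if the endpoints of $J$ are not in $\spec\B$. Moreover, for every $n\ge1$,
\begin{equation}\label{minmax}
\mu_n(\Ham_\alpha)=\eP+\alpha^{-2}\mu_n(\B)+o(\alpha^{-2}).
\end{equation}
In particular,
\begin{equation}\label{gse}
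\inf\spec\Ham_\alpha=\eP-\frac1{2\alpha^2}\max_{\varphi\in\M}\Tr\big(1-\sqrt{1-K_\varphi}\big)+o(\alpha^{-2}).
\end{equation}
\end{theo}

Formula \eqref{gse} is the expansion of \cite{FrS} without any of the three assumptions made there. Boundary regularity was already dispensed with in \cite{BM}. It is noted in \cite{FrS} that discrete sets of non-degenerate minimizers can be handled, while a continuum of minimizers needs further ideas. Degeneracy caused by translation invariance was treated in \cite{FeS2,BS,Mi}, using the known structure of the minimizing manifold. In Theorem~\ref{thmC} nothing is assumed about $\M$ or the Hessians, and in return we obtain no rate of convergence. For the mean-field Bose gas, non-unique and degenerate minimizers were studied in \cite{NS}.

Our proof uses the commutator method of Lieb and Yamazaki \cite{LY} and the second-order trial states of \cite{BM}. The ultraviolet problem is handled by splitting off a fixed number of phonon modes, independent of $\alpha$, and no Gross transformation is needed.

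\begin{rem}
We neither prove nor refute the convexity conjecture in its original setting, namely $\varepsilon=1$ in three dimensions. Theorems~\ref{thmA} and~\ref{thmB} show that a proof would have to use both the isotropy and the dimension. By a linear change of variables, Theorem~\ref{thmA} also gives convex counterexamples with an isotropic medium and an anisotropic electron mass. Anisotropic Pekar functionals on $\R^3$ are discussed in \cite{LR,Ri}, and non-uniqueness caused by an external potential in \cite{Gh}.
\end{rem}

\begin{rem}
By \eqref{gse}, quantum fluctuations select those classical minimizers for which $z$ is smallest. By \eqref{minmax}, $\alpha^2(\mu_2(\Ham_\alpha)-\mu_1(\Ham_\alpha))$ has a positive limit if and only if exactly one minimizer is selected and it is non-degenerate.
\end{rem}

\section{Existence and Properties of Minimizers}

We equip $H^1_0(\Omega)$ with the norm $\|\nabla\cdot\|_2$ and denote its dual by $H^{-1}$. The operator $W$ is bounded from $L^2$ to $H^1_0$, and bounded and injective from $H^{-1}$ to $L^2$. We shall use the formula
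\begin{equation}\label{var}
D(\rho)=\sup_{V\in H^1_0(\Omega)\text{ real}}\Big(2\int V\rho-\int\nabla V\cdot\varepsilon\nabla V\Big).
\end{equation}
Together with the Sobolev and H\"older inequalities, it gives
\begin{equation}\label{Dbound}
D(|\psi|^2)\le C\|\psi\|_{12/5}^4\le C\|\nabla\psi\|_2\|\psi\|_2^3 .
\end{equation}

\begin{lem}\label{compact}
Let $g_n\to g$, and let $\psi_n$ be normalized with $\En_{g_n}(\psi_n)-\inf\En_{g_n}\to0$. Then a subsequence converges in $H^1_0(\Omega)$ to a minimizer of $\En_g$.
\end{lem}

\begin{proof}
By \eqref{Dbound} the sequence is bounded in $H^1_0$. A subsequence converges to some $\psi$, weakly in $H^1_0$ and strongly in $L^{12/5}$. Hence $\|\psi\|_2=1$ and $D(|\psi_n|^2)\to D(|\psi|^2)$. For every normalized $u$,
\[
\En_g(\psi)\le\liminf\En_{g_n}(\psi_n)\le\limsup\En_{g_n}(\psi_n)\le\En_g(u).
\]
Thus $\psi$ is a minimizer. The choice $u=\psi$ shows that $T(\psi_n)\to T(\psi)$, so the convergence is strong.
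\end{proof}

\begin{lem}\label{fields}
We have $\min F=\eP$, and every minimizing sequence for $F$ has a subsequence converging in $\hh$ to a point of $\M$. In particular, $\M$ is compact. For $\varphi\in\M$ the lowest eigenvalue of $H_\varphi$ is simple, and its normalized eigenfunction $\psi$ minimizes $\En_g$ and satisfies $\varphi=W|\psi|^2$.
\end{lem}

\begin{proof}
Since $W\varphi\in L^6$, the operator $H_\varphi$ has compact resolvent. For normalized $\psi$,
\begin{equation}\label{square}
\langle\psi|H_\varphi|\psi\rangle+\|\varphi\|_2^2=\En_g(\psi)+\big\|\varphi-W|\psi|^2\big\|_2^2 .
\end{equation}
With Lemma~\ref{compact}, this gives all the claims except simplicity. It also shows that, for $\varphi\in\M$, all normalized ground states of $H_\varphi$ have the same density. If $\psi_1,\psi_2$ were real orthonormal ground states, comparing the densities of $\psi_1$, $\psi_2$ and $(\psi_1+\psi_2)/\sqrt2$ would give $\psi_1^2=\psi_2^2$ and $\psi_1\psi_2=0$, which is impossible.
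\end{proof}

\section{Non-uniqueness of Minimizers}

In this section we write $x=(y,z)\in\R^2\times\R$ and, until the final remark, take $\varepsilon=\operatorname{diag}(\delta,\delta,1)$. As $\delta\to0$ the interaction becomes local in $y$, and the functional becomes unbounded below for $g>g_c$. To approach this collapse, a state must also concentrate in $z$. The next lemma shows that the cost of doing so creates an energy barrier.

\begin{lem}\label{barrier}
For every $\delta>0$ and every normalized $\psi\in H^1_0(\Omega)$,
\begin{equation}
g_cD(|\psi|^2)\le T(\psi)-\frac{\sqrt{T(\psi)}}{4\ell}.
\end{equation}
\end{lem}

\begin{proof}
Extend $\psi$ by zero and put $\rho=|\psi|^2$. Each vertical section of $\Omega$ is a union of intervals $(a,b)$ of length at most $\ell$. For $z\le z'$ in such an interval, the Dirichlet Green function of $-\partial_z^2$ satisfies
\[
\frac{(z-a)(b-z')}{b-a}\le\frac{(b-a-|z-z'|)^2}{4(b-a)}\le k(z-z'),\qquad k(z):=\tfrac14(\ell-|z|)_+ .
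\]
Dropping the $y$-derivatives in \eqref{var}, we obtain
\[
D(\rho)\le\iint k(z-z')\int_{\R^2}\rho(y,z)\rho(y,z')\,dy\,dz\,dz'.
\]
Let $n(z)=\int\rho\,dy$ and $\tau(z)=\int|\nabla_y\psi|^2dy$. By Cauchy--Schwarz and \eqref{GN}, the inner integral is at most
\[
\frac2{a_*}\sqrt{n(z)\tau(z)n(z')\tau(z')}\le\frac1{a_*}\big(\tau(z)n(z')+\tau(z')n(z)\big).
\]
Therefore $D(\rho)\le(2/a_*)\int\tau\,(k*n)\,dz$.

Put $s=\|\partial_z\psi\|_2$. Then $n\le s$ and $\int n=1$, and $s\ge\pi/\ell$ by the Poincar\'e inequality on each interval. It follows that
\[
4(k*n)(z)=\ell-\int_0^\ell\int_{|z'-z|>t}n(z')\,dz'\,dt\le\ell-\int_0^\ell(1-2st)_+\,dt=\ell-\frac1{4s}.
\]
Hence $g_cD(\rho)\le(1-(4\ell s)^{-1})\|\nabla_y\psi\|_2^2$. Since $4\ell s\ge1$ and $s^2\le T(\psi)$,
\[
T(\psi)-g_cD(\rho)\ge s^2+\frac{\|\nabla_y\psi\|_2^2}{4\ell s}\ge\frac{T(\psi)}{4\ell s}\ge\frac{\sqrt{T(\psi)}}{4\ell}.\qedhere
\]
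\end{proof}

\begin{lem}\label{collapse}
If $g>g_c$, then $\inf\En_g\to-\infty$ as $\delta\to0$.
\end{lem}

\begin{proof}
Since $\Omega$ is open, it contains cylinders $B\times I$ with $B$ a disc and $|I|$ arbitrarily close to $\ell$. We may assume that $B$ is centered at the origin. For a real normalized $\chi\in C_c^\infty(I)$, let $w\in H^1_0(I)$ solve $-w''=\chi^2$. If $\chi$ concentrates at the midpoint of $I$, then $\int w\chi^2\to|I|/4$. As \eqref{GN} is sharp and $g>g_c$, we can fix $B$, $I$, $\chi$ and a real normalized $u\in C_c^\infty(\R^2)$ such that
\[
\kappa:=g\int w\chi^2\int u^4-\int|\nabla u|^2>0 .
\]
For large $t$, the function $u_t(y)=tu(ty)$ is supported in $B$. Taking $\psi=u_t(y)\chi(z)$ and $V=u_t(y)^2w(z)$ in \eqref{var} gives
\[
\En_g(\psi)\le-\kappa t^2+\|\chi'\|_2^2+g\delta\|\nabla u_t^2\|_2^2\|w\|_2^2 .
\]
We let first $\delta\to0$ and then $t\to\infty$.
\end{proof}

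\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $G=[g_c,(1+\theta)g_c]$. For $g\in G$, Lemma~\ref{barrier} shows that every minimizer satisfies
\begin{equation}\label{band}
\frac{\|\nabla\psi\|_2}{4\ell}-\theta\|\nabla\psi\|_2^2\le\En_g(\psi)\le\lambda_1 .
\end{equation}
Hence either $\|\nabla\psi\|_2\le8\ell\lambda_1$ or $\|\nabla\psi\|_2\ge(8\ell\theta)^{-1}$. Let $G_1$ and $G_2$ be the sets of $g\in G$ for which there is a minimizer of the first and of the second kind, respectively. They cover $G$, and they are closed by Lemma~\ref{compact}.

Lemma~\ref{barrier} gives $g_c\in G_1$. By \eqref{band}, a minimizer of the first kind has energy at least $-\lambda_1$. Lemma~\ref{collapse} thus gives $(1+\theta)g_c\in G_2$ for small $\delta$. Since $G$ is connected, $G_1\cap G_2\neq\emptyset$.
\end{proof}

Theorem~\ref{thmB} rests on a similar argument, which is given in Appendix~\ref{app}.

\begin{rem}
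Degenerate minimizers occur for $\varepsilon=1$ as well, contrary to the expectation for general domains stated in \cite[Section~4]{FeS}. Take $\Omega=\{1<|y|<2,\ |z|<1\}$. If $\psi$ is normalized and invariant under rotations about the $z$-axis, the two-dimensional Gagliardo--Nirenberg inequality gives $\|\psi\|_{12/5}^4\le CT(\psi)^{1/3}$. By \eqref{Dbound}, $\En_g(\psi)\ge-Cg^{3/2}$. On the other hand, a trial state of width proportional to $1/g$ gives $\eP\le-cg^2$ for large $g$. For such $g$ no point of $\M$ is rotation invariant. Hence none is isolated, and all are degenerate. In this example the limiting spectrum in Theorem~\ref{thmC} is a half-line.
\end{rem}

\section{Study of the Hessian}

From now on $\Omega\subset\R^3$, $\varepsilon$ and $g$ are fixed. The map $\varphi\mapsto H_\varphi$ is affine and continuous from $\hh$ to the bounded operators from $H^1_0$ to $H^{-1}$. By Lemma~\ref{fields} and analytic perturbation theory, there is an $r>0$ such that the following holds uniformly on
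\[
\U=\{\varphi\in\hh:\dist(\varphi,\M)<r\}.
\]
The lowest eigenvalue of $H_\varphi$ is simple and separated from the rest of the spectrum. Let $\psi_\varphi\ge0$ be its normalized eigenfunction, let $Q_\varphi=1-|\psi_\varphi\rangle\langle\psi_\varphi|$, and let $\hat H_\varphi=H_\varphi-\inf\spec H_\varphi$. Then
\begin{equation}\label{gap}
\langle u|\hat H_\varphi|u\rangle\ge c\|\nabla Q_\varphi u\|_2^2 .
\end{equation}
The quantities $F(\varphi)$, $\psi_\varphi\in H^1_0$ and $R_\varphi=Q_\varphi\hat H_\varphi^{-1}Q_\varphi:H^{-1}\to H^1_0$ are smooth in $\varphi$, with bounded derivatives up to order three. Finally,
\begin{equation}\label{taylor}
F(\varphi+\eta)=F(\varphi)+\langle\nabla F(\varphi)|\eta\rangle+\langle\eta|1-K_\varphi|\eta\rangle+O(\|\eta\|_2^3),
\end{equation}
where
\begin{equation}\label{Kdef}
\nabla F(\varphi)=2(\varphi-W\psi_\varphi^2),\qquad K_\varphi=4W\psi_\varphi R_\varphi\psi_\varphi W .
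\end{equation}
In particular, $K_\varphi$ is the derivative of $\varphi\mapsto W\psi_\varphi^2$.

Let $(e_j)_{j\ge1}$ be a real orthonormal basis of eigenfunctions of $L_\varepsilon$. These functions are bounded. Let $\Pi_m$ be the projection onto the first $m$ of them. The following lemma is our only ultraviolet estimate. It requires no regularity of $\partial\Omega$.

\begin{lem}\label{UV}
There are bounded vector fields $w_j$ on $\Omega$ with $\operatorname{div}w_j=We_j$, such that
\[
\delta_m:=2\sup_{x\in\Omega}\Big(\sum_{j>m}|w_j(x)|^2\Big)^{1/2}
\]
is finite for $m\ge0$ and tends to zero as $m\to\infty$.
\end{lem}

\begin{proof}
Let $\kappa_x(x')=(x-x')/(4\pi|x-x'|^3)$ and $w_j(x)=\int_\Omega\kappa_x\,We_j$. Then $\operatorname{div}w_j=We_j$. The map $x\mapsto\kappa_x$ is continuous from $\overline\Omega$ to $L^{4/3}(\Omega)\subset H^{-1}$. Hence the functions $W\kappa_x$ form a compact set in $L^2$, on which $1-\Pi_m$ tends to zero uniformly. Since $w_j(x)=\langle e_j|W\kappa_x\rangle$, the claim follows.
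\end{proof}

\begin{lem}\label{trace}
The map $\varphi\mapsto K_\varphi$ is continuous from $\U$ to the trace class. With $C$ independent of $m$ and of $\varphi\in\U$,
\begin{equation}\label{tails}
\|(1-\Pi_m)K_\varphi\|+\|(1-\Pi_m)W\psi_\varphi^2\|_2\le C\delta_m .
\end{equation}
On $\M$ we have $0\le K_\varphi\le1$, and $z$ is continuous.
\end{lem}

\begin{proof}
For $\psi\in H^1_0$ we have $\psi We_j=\operatorname{div}(\psi w_j)-w_j\cdot\nabla\psi$, so that
\[
\sum_{j>m}\|\psi We_j\|_{H^{-1}}^2\le C\delta_m^2\|\nabla\psi\|_2^2 .
\]
Thus $\psi W$ is Hilbert--Schmidt from $L^2$ to $H^{-1}$ and depends continuously on $\psi$. By \eqref{Kdef}, this gives the first claim and \eqref{tails}. Positivity of $K_\varphi$ is clear, and $K_\varphi\le1$ on $\M$ by minimality. The ordered eigenvalues of $K_\varphi$ depend continuously on $\varphi$ in $\ell^1$. Since $0\le1-\sqrt{1-k}\le k$ on $[0,1]$, continuity of $z$ follows.
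\end{proof}

Put $\xi(\eta)=(a(\eta)+a^\dagger(\eta))/2$ for $\eta\in\hh$, and $\xi_j=\xi(e_j)$. Let $\Fock_n$ be the subspace of vectors with at most $n$ particles. If a symmetric trace class operator $K$ has eigenvalues $k_j$ and real eigenfunctions $u_j$, then $\langle\xi|K|\xi\rangle=\sum_jk_j\,\xi(u_j)^2$. It maps $\Fock_n$ to $\Fock_{n+2}$ with norm at most $C(n+1)\Tr|K|$. For $f\in\R$ and $b\in\hh$ we define
\[
\B_{\varphi,f,b}=\N+f+\xi(b)-\langle\xi|K_\varphi|\xi\rangle .
\]
The vectors in $\bigcup_n\Fock_n$ are analytic for this operator, and hence form a core.

For $\varphi\in\M$, the operator $\B_\varphi=\B_{\varphi,0,0}$ is a sum of commuting oscillators
\[
-\tfrac14\partial_{q_j}^2+(1-k_j)q_j^2-\tfrac12 .
\]
Finitely many of them may have $k_j=1$, and these have purely continuous spectrum $[-\frac12,\infty)$. The others are diagonalized by the usual Bogoliubov transformation (see, e.g., \cite[Section~1.2]{BM}). This gives the description of $\B_\varphi$ stated after \eqref{bog}.

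\begin{lem}\label{shifted}
Let $\varphi\in\M$, and suppose that $f+\langle b|\eta\rangle+\langle\eta|1-K_\varphi|\eta\rangle\ge0$ for all $\eta\in\hh$. Then $\B_{\varphi,f,b}\ge z(\varphi)$.
\end{lem}

\begin{proof}
Non-negativity forces $b\perp\ker(1-K_\varphi)$. Since $K_\varphi$ is compact, the polynomial can be written as $f'+\langle\eta-\eta_0|1-K_\varphi|\eta-\eta_0\rangle$ with $\eta_0\in\hh$ and $f'\ge0$. The Weyl operator that translates $\xi$ by $\eta_0$ transforms $\B_{\varphi,f,b}$ into $\B_\varphi+f'$.
\end{proof}

The degenerate minimizers form a compact set. Let $z_*$ be the minimum of $z$ on this set, with $z_*=\infty$ if it is empty. Non-degenerate minimizers are isolated by \eqref{taylor}. Hence
\begin{equation}\label{finite}
\{\varphi\in\M:z(\varphi)\le\lambda\}\ \text{ is finite for }\lambda<z_*,\qquad\text{and}\qquad[z_*,\infty)\subset\spec\B .
\end{equation}

\section{Study of the Low-Energy Spectrum}

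Below, $\nabla$ acts on the electron variable, and $\|\cdot\|$ is the norm of $L^2(\Omega)\otimes\Fock$ or of $\Fock$. For $m\ge0$ let $\N_>$ count the phonons in the modes $j>m$, let $S=(\N_>+1)^{1/2}$, and let
\[
\I_>=2\sum_{j>m}(We_j)(x)\,\xi_j .
\]
For $m=0$ this is the interaction $\I=a(v_x)+a^\dagger(v_x)$ in \eqref{ham}. We write $We_j=\operatorname{div}w_j$ and integrate by parts, as in \cite{LY}. Since $\|\xi(\eta)\Phi\|\le\|\eta\|_2\|S\Phi\|$ for $\eta\in\ran(1-\Pi_m)$, we obtain
\begin{equation}\label{LY}
|\langle\Psi|\I_>|\Psi'\rangle|\le\delta_m\Big(\|\nabla\Psi\|\,\|S\Psi'\|+\min\big\{\|S\Psi\|\,\|\nabla\Psi'\|,\ \|\Psi\|\,\|S\nabla\Psi'\|\big\}\Big).
\end{equation}
This holds first for finite sums, and then shows that the series converges as a quadratic form.

Since $\delta_m\to0$ and each $We_j$ is bounded, $\I$ is infinitesimally form bounded with respect to $-\Delta_\Omega+\N$. This defines $\Ham_\alpha$. Moreover, $\I$ is bounded from $H^1_0\otimes\Fock_n$ to $H^{-1}\otimes\Fock_{n+1}$. For $\varphi\in\hh$, let $U_\varphi$ be the Weyl operator with $U_\varphi^*a(\eta)U_\varphi=a(\eta)+\alpha\langle\eta|\varphi\rangle$.

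We begin with a construction of trial states. It is carried out also at fields that are only close to $\M$.

\begin{lem}\label{trial}
Let $\varphi\in\U$ and $\alpha\ge1$. Suppose that $f=\alpha^2(F(\varphi)-\eP)$ and $b=\alpha\nabla F(\varphi)$ satisfy $f+\|b\|_2\le C_0$. There is a linear map $\mathcal T_\varphi$ from $\bigcup_n\Fock_n$ to the form domain of $\Ham_\alpha$ such that, for $\Phi\in\Fock_n$,
\begin{align}
\big\|\mathcal T_\varphi\Phi-U_\varphi(\psi_\varphi\otimes\Phi)\big\|_{H^1_0\otimes\Fock}&\le C\alpha^{-1}\|\Phi\|,\label{trial1}\\
\big\|\A_\alpha\mathcal T_\varphi\Phi-U_\varphi(\psi_\varphi\otimes\B_{\varphi,f,b}\Phi)\big\|_{H^{-1}\otimes\Fock}&\le C\alpha^{-1}\|\Phi\|,\label{trial2}
\end{align}
where $C$ depends on $n$ and $C_0$, but not on $\alpha$ or $\varphi$.
\end{lem}

\begin{proof}
Let $\tilde\I=\I-2\xi(W\psi_\varphi^2)$ and $P=1-Q_\varphi$, so that $P\tilde\I P=0$. By \eqref{Kdef},
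\[
U_\varphi^*\A_\alpha U_\varphi=\alpha^2\hat H_\varphi-\alpha\tilde\I+\N+f+\xi(b).
\]
Put $\Theta_0=\psi_\varphi\otimes\Phi$, $\Theta_1=R_\varphi\tilde\I\Theta_0$ and $\Theta_2=R_\varphi\tilde\I\Theta_1$. These vectors are bounded by $C\|\Phi\|$ in $H^1_0\otimes\Fock_{n+2}$. With $\Theta=\Theta_0+\alpha^{-1}\Theta_1+\alpha^{-2}\Theta_2$, we define $\mathcal T_\varphi\Phi=U_\varphi\Theta$. This gives \eqref{trial1}. Since $\hat H_\varphi R_\varphi=Q_\varphi$ and $P\tilde\I\Theta_0=0$,
\[
(\alpha^2\hat H_\varphi-\alpha\tilde\I)\Theta=-P\tilde\I\Theta_1-\alpha^{-1}\tilde\I\Theta_2 .
\]
By \eqref{Kdef} we have $P\tilde\I\Theta_1=\psi_\varphi\otimes\langle\xi|K_\varphi|\xi\rangle\Phi$, and \eqref{trial2} follows.
\end{proof}

Next we derive lower bounds. We write $\Pi=\Pi_m$ and represent $\xi_1,\dots,\xi_m$ as multiplication by the coordinates of $q\in\R^m\cong\Pi\hh$. Then
\begin{equation}\label{fiber}
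\begin{aligned}
\Ham_\alpha&=\alpha^{-2}\big(-\tfrac14\Delta_q-\tfrac m2\big)+\mathbf h(q/\alpha),\\
\mathbf h(p)&=-\Delta_\Omega-2Wp+|p|^2-\alpha^{-1}\I_>+\alpha^{-2}\N_> .
\end{aligned}
\end{equation}

Let $\mathcal O=\{p\in\Pi\hh:\dist(p,\M)<r/2\}$. Choose $m$ so large that the right side of \eqref{tails} is at most $\min\{1/2,r/4\}$. For $p\in\mathcal O$, the map $\eta\mapsto(1-\Pi)W\psi_{p+\eta}^2$ is then a contraction of the closed ball of radius $r/2$ in $(1-\Pi)\hh$. We denote its fixed point by $\eta(p)$ and put $\varphi(p)=p+\eta(p)\in\U$. The map $p\mapsto\eta(p)$ is $C^1$, with derivative of norm at most one, and
\begin{equation}\label{graph}
\nabla F(\varphi(p))\in\Pi\hh,\qquad\qquad\varphi(\Pi\varphi_0)=\varphi_0\quad\text{for }\varphi_0\in\M .
\end{equation}
In particular, $\Pi$ is injective on $\M$.

\begin{lem}\label{apriori}
For $m$ large enough there is a $c>0$ such that, for all large $\alpha$,
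\begin{itemize}
\item[(a)] $\mathbf h(p)\ge\eP+c$ if $\dist(p,\M)\ge r/4$,
\item[(b)] $U_{\eta(p)}^*\mathbf h(p)U_{\eta(p)}\ge F(\varphi(p))+\frac12\hat H_{\varphi(p)}+\frac12\alpha^{-2}(\N_>-1)$ if $p\in\mathcal O$.
\end{itemize}
Moreover, with $C$ independent of $\alpha$,
\begin{equation}\label{global}
\A_\alpha\ge-\tfrac14\Delta_q-\tfrac{m+1}2,\qquad\qquad-\Delta_\Omega\le C(\A_\alpha+C).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{LY}, $\alpha^{-1}\I_>\le-\delta_m^2\Delta_\Omega+\alpha^{-2}(\N_>+1)$. With $t=2\delta_m^2\le1/2$, this gives
\[
\mathbf h(p)\ge(1-t)\big(H_p+|p|^2\big)+t\big(-\tfrac12\Delta_\Omega-2Wp+|p|^2\big)-\alpha^{-2}.
\]
By \eqref{square} and \eqref{Dbound}, the second bracket is bounded below by a constant independent of $p$ and $m$. By Lemma~\ref{fields}, $F\ge\eP+2c$ at distance at least $r/4$ from $\M$, with $c>0$ independent of $m$. This proves (a) for large $m$. The same estimates give $\mathbf h(p)\ge-\frac14\Delta_\Omega-C$ for all $p$.

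For (b), write $\eta=\eta(p)$, $\varphi=\varphi(p)$, $Q=Q_\varphi$ and $P=1-Q$. Then
\[
U_\eta^*\mathbf h(p)U_\eta=F(\varphi)+\hat H_\varphi+\alpha^{-2}\N_>-\alpha^{-1}\big(\I_>-2\xi(\eta)\big).
\]
The fixed point equation says that $P(\I_>-2\xi(\eta))P=0$. To bound $\langle Q\Psi|\I_>|Q\Psi\rangle$ we use the first entry of the minimum in \eqref{LY}. To bound $\langle Q\Psi|\I_>|P\Psi\rangle$ we use the second, together with $\|S\nabla P\Psi\|\le C\|S\Psi\|$. Since $\|\eta\|_2\le C\delta_m$, we find, using also the Poincar\'e inequality and \eqref{gap},
\[
\alpha^{-1}|\langle\Psi|\I_>-2\xi(\eta)|\Psi\rangle|\le C\delta_m\alpha^{-1}\|\nabla Q\Psi\|\,\|S\Psi\|\le C'\delta_m\langle\Psi|\hat H_\varphi+\alpha^{-2}(\N_>+1)|\Psi\rangle .
\]
Here $C'$ is independent of $m$, so (b) holds once $C'\delta_m\le1/2$.

The first bound in \eqref{global} follows from (a), (b) and \eqref{fiber}. The second follows from the first and from $\Ham_\alpha\ge-\frac14\Delta_\Omega-C$.
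\end{proof}

We fix such an $m$ for the rest of this section. Suppose that $\Psi$ is supported in $\{|q-\alpha p_0|\le\Lambda\}$, where $\dist(p_0,\M)\le r/3$, and that $\|\Psi\|\le1$ and $\langle\Psi|\A_\alpha|\Psi\rangle\le C_0$. For large $\alpha$ we can apply (b) on the whole support. With $p=q/\alpha$, we obtain
\begin{multline}\label{local}
\int\Big(\alpha^2\big(F(\varphi(p))-\eP\big)\|\Psi(q)\|^2+\alpha^2\|Q_{\varphi(p)}\Psi(q)\|^2\\
+\|\N_>^{1/2}U_{\eta(p)}^*\Psi(q)\|^2+\|\nabla_q\Psi(q)\|^2\Big)dq\le C .
\end{multline}
On the support of $\Psi$, the functions $\eta(p)$ and $\psi_{\varphi(p)}$ differ from their values at $p_0$ by $O(\Lambda/\alpha)$. Moreover, $U_\eta^*\N_>U_\eta\le2\N_>+2\alpha^2\|\eta\|_2^2$. After the shift by $\alpha p_0$, the first $m$ modes contribute $-\frac14\Delta_q+|q-\alpha p_0|^2-\frac m2$ to the number operator. Hence \eqref{local} implies
\begin{equation}\label{frozen}
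\|\N^{1/2}U_{\varphi(p_0)}^*\Psi\|+\alpha\|Q_{\varphi(p_0)}\Psi\|\le C(\Lambda,C_0).
\end{equation}

In the next two statements, $\alpha$ tends to infinity along an arbitrary sequence.

\begin{lem}\label{project}
Let $\Psi_\alpha\in\dom\A_\alpha$ be supported in $\{|q-\alpha p_\alpha|\le\Lambda\}$, with $p_\alpha\in\mathcal O$, $\dist(p_\alpha,\M)\le r/3$ and $\|\Psi_\alpha\|\le1$. Suppose that $\limsup\|(\A_\alpha-\lambda)\Psi_\alpha\|\le s$. Suppose also that $\varphi_\alpha=\varphi(p_\alpha)$ satisfies
\[
\varphi_\alpha\to\varphi\in\M,\qquad f_\alpha:=\alpha^2(F(\varphi_\alpha)-\eP)\to f,\qquad b_\alpha:=\alpha\nabla F(\varphi_\alpha)\to b .
\]
Then there are $\Phi_\alpha\in\bigcup_n\Fock_n$ such that
\[
\big\|\Psi_\alpha-U_{\varphi_\alpha}(\psi_{\varphi_\alpha}\otimes\Phi_\alpha)\big\|\to0,\qquad\limsup\|(\B_{\varphi,f,b}-\lambda)\Phi_\alpha\|\le s .
\]
\end{lem}

\begin{proof}
Let $\Phi'_\alpha\in\Fock$ be the partial inner product of $U_{\varphi_\alpha}^*\Psi_\alpha$ with $\psi_{\varphi_\alpha}$. By \eqref{frozen}, $\|\N^{1/2}\Phi'_\alpha\|$ is bounded and $\Psi_\alpha-U_{\varphi_\alpha}(\psi_{\varphi_\alpha}\otimes\Phi_\alpha')\to0$. By \eqref{global}, $\|\nabla\Psi_\alpha\|$ is bounded.

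Write $\tilde\B=\B_{\varphi,f,b}$ and $\zeta_n=\zeta(\N/n)$. Here $0\le\zeta\le1$ is Lipschitz, equals one on $[0,1]$ and vanishes on $[2,\infty)$. For a unit vector $\Theta\in\Fock$, Lemma~\ref{trial} gives
\[
\langle\mathcal T_{\varphi_\alpha}\zeta_n\Theta|(\A_\alpha-\lambda)\Psi_\alpha\rangle=\langle(\B_{\varphi_\alpha,f_\alpha,b_\alpha}-\lambda)\zeta_n\Theta|\Phi'_\alpha\rangle+O(\alpha^{-1}).
\]
For fixed $n$ the error is uniform in $\Theta$. By Lemma~\ref{trace}, $\B_{\varphi_\alpha,f_\alpha,b_\alpha}\to\tilde\B$ in norm on $\Fock_{2n}$. With \eqref{trial1}, we conclude that
\[
\limsup\|\zeta_n(\tilde\B-\lambda)\Phi'_\alpha\|\le s .
\]
The operator $\tilde\B$ changes the particle number by at most two, and has norm $O(n)$ on $\Fock_{2n+2}$. Hence, for $n\ge4$,
\[
\|[\tilde\B,\zeta_n]\Phi'_\alpha\|+\|(1-\zeta_n)\Phi'_\alpha\|\le C\|1_{\{\N\ge n-2\}}\Phi'_\alpha\|\le Cn^{-1/2}.
\]
It remains to take $\Phi_\alpha=\zeta_n\Phi'_\alpha$, with $n=n(\alpha)\to\infty$ slowly enough.
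\end{proof}

We can now describe all approximate eigenvectors with energy below $z_*$.

\begin{prop}\label{structure}
Let $\lambda<z_*$, and let $\Psi_\alpha\in\dom\A_\alpha$ be normalized with $\|(\A_\alpha-\lambda)\Psi_\alpha\|\to0$. For every $\kappa>0$, the distance from $\Psi_\alpha$ to the span of
\begin{equation}\label{span}
\big\{U_\varphi(\psi_\varphi\otimes\Phi):\ \varphi\in\M,\ \Phi\in\ran1_{(\lambda-\kappa,\lambda+\kappa)}(\B_\varphi)\big\}
\end{equation}
tends to zero.
\end{prop}

\begin{proof}
Fix $s>0$ with $\lambda+s<z_*$. By \eqref{finite}, there are finitely many minimizers $\varphi_1,\dots,\varphi_k$ with $z\le\lambda+s$ (possibly none), and all are non-degenerate. By \eqref{global}, $\|\nabla_q\Psi_\alpha\|$ is bounded. For $\chi\in C_c^\infty(\R^m)$, we see from \eqref{fiber} that $\chi\Psi_\alpha\in\dom\A_\alpha$ and
\begin{equation}\label{comm}
(\A_\alpha-\lambda)\chi\Psi_\alpha=\chi(\A_\alpha-\lambda)\Psi_\alpha-\tfrac12\nabla_q\chi\cdot\nabla_q\Psi_\alpha-\tfrac14(\Delta_q\chi)\Psi_\alpha .
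\end{equation}

\textit{Step 1:} We claim that
\begin{equation}\label{tight}
\lim_{\Lambda\to\infty}\limsup_{\alpha\to\infty}\big\|1_{\{|q-\alpha\Pi\varphi_j|>\Lambda\text{ for all }j\}}\Psi_\alpha\big\|=0 .
\end{equation}
Choose $\chi\in C_c^\infty(\R^m)$ such that the functions $\chi_\nu(q)=\chi(q/\Lambda_0-\nu)$, $\nu\in\mathbb Z^m$, satisfy $\sum_\nu\chi_\nu^2=1$. Here $\Lambda_0\ge1$. By \eqref{comm},
\[
\sum_\nu\|(\A_\alpha-\lambda)\chi_\nu\Psi_\alpha\|^2\le C\Lambda_0^{-2}+o(1).
\]
Call $\nu$ \emph{good} if $\chi_\nu\Psi_\alpha\ne0$ and $\|(\A_\alpha-\lambda)\chi_\nu\Psi_\alpha\|\le s\|\chi_\nu\Psi_\alpha\|$. The remaining indices contribute at most $C(s\Lambda_0)^{-2}+o(1)$ to $\sum_\nu\|\chi_\nu\Psi_\alpha\|^2$. Since $\Lambda_0$ is arbitrary, it suffices to show the following for fixed $\Lambda_0$. For any sequence of good indices $\nu=\nu(\alpha)$, there is a subsequence along which the support of $\chi_\nu$ stays at bounded distance from one of the points $\alpha\Pi\varphi_j$.

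Let $\tilde\Psi_\alpha=\chi_\nu\Psi_\alpha/\|\chi_\nu\Psi_\alpha\|$. Its energy $\langle\tilde\Psi_\alpha|\A_\alpha|\tilde\Psi_\alpha\rangle$ is at most $\lambda+s$. By Lemma~\ref{apriori}(a), for large $\alpha$ the support of $\chi_\nu$ meets $\{\dist(q/\alpha,\M)<r/4\}$. It is therefore contained in $\{\dist(q/\alpha,\M)\le r/3\}$. By \eqref{local}, it contains a point $\alpha p_\alpha$ such that $\varphi_\alpha=\varphi(p_\alpha)$ satisfies
\begin{equation}\label{almost}
F(\varphi_\alpha)\le\eP+C\alpha^{-2}.
\end{equation}
By Lemma~\ref{fields}, a subsequence of $\varphi_\alpha$ converges to some $\varphi\in\M$. Since $F\ge\eP$ and $F$ has bounded second derivative on $\U$, \eqref{almost} implies $\|\nabla F(\varphi_\alpha)\|_2\le C\alpha^{-1}$. By \eqref{graph}, these gradients lie in a fixed finite-dimensional space. We may thus assume that $f_\alpha\to f$ and $b_\alpha\to b$, in the notation of Lemma~\ref{project}.

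By \eqref{taylor}, for every $\eta\in\hh$,
\[
f+\langle b|\eta\rangle+\langle\eta|1-K_\varphi|\eta\rangle=\lim\alpha^2\big(F(\varphi_\alpha+\eta/\alpha)-\eP\big)\ge0 .
\]
Lemma~\ref{shifted} therefore gives $\B_{\varphi,f,b}\ge z(\varphi)$. Lemma~\ref{project}, applied to $\tilde\Psi_\alpha$, gives $\dist(\lambda,\spec\B_{\varphi,f,b})\le s$. Hence $z(\varphi)\le\lambda+s$, so that $\varphi=\varphi_j$ for some $j$. As $\varphi_j$ is non-degenerate, \eqref{almost} implies $\|\varphi_\alpha-\varphi_j\|_2\le C\alpha^{-1}$. Thus $|\alpha p_\alpha-\alpha\Pi\varphi_j|\le C$, which proves \eqref{tight}.

\textit{Step 2:} Let now $0\le\chi\le1$ be smooth and compactly supported, with $\chi=1$ on the unit ball. Put
\[
\Psi_\alpha^j=\chi\big((q-\alpha\Pi\varphi_j)/\Lambda\big)\Psi_\alpha,\qquad\Lambda\ge1 .
\]
Since the points $\Pi\varphi_j$ are distinct, these vectors have disjoint supports for large $\alpha$. By \eqref{comm}, $\limsup\|(\A_\alpha-\lambda)\Psi^j_\alpha\|\le C/\Lambda$.

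We apply Lemma~\ref{project} with $p_\alpha=\Pi\varphi_j$. By \eqref{graph}, $\varphi_\alpha=\varphi_j$, so that $f=0$ and $b=0$. We obtain
\[
\Psi_\alpha^j=U_{\varphi_j}(\psi_{\varphi_j}\otimes\Phi_\alpha^j)+o(1),\qquad\limsup\|(\B_{\varphi_j}-\lambda)\Phi^j_\alpha\|\le C/\Lambda .
\]
The distance from $\sum_j\Psi^j_\alpha$ to the span of \eqref{span} is therefore at most $Ck/(\kappa\Lambda)+o(1)$. We let $\Lambda\to\infty$ and use \eqref{tight}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
\textit{Step 1:} We prove \eqref{count}. Write $J=(\lambda-s,\lambda+s)$, and let $n\le N(J,\B)$ be finite. Since finite-particle vectors form a core, there are an $s'<s$, distinct $\varphi_1,\dots,\varphi_k\in\M$, and subspaces $\mathcal V_j\subset\bigcup_l\Fock_l$ of total dimension $n$, such that
\[
\|(\B_{\varphi_j}-\lambda)\Phi\|\le s'\|\Phi\|\qquad\text{for }\Phi\in\mathcal V_j .
\]
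For a unit vector $(\Phi_j)\in\bigoplus_j\mathcal V_j$, put $\Psi=\sum_j\mathcal T_{\varphi_j}\Phi_j$. By Lemma~\ref{trial}, $(\A_\alpha-\lambda)\Psi=Y+Z$ with
\[
Y=\sum_jU_{\varphi_j}\big(\psi_{\varphi_j}\otimes(\B_{\varphi_j}-\lambda)\Phi_j\big),\qquad\|Z\|_{H^{-1}\otimes\Fock}=O(\alpha^{-1}).
\]
For $i\ne j$, the operator $U_{\varphi_i}^*U_{\varphi_j}$ tends to zero weakly as $\alpha\to\infty$. Hence $\|\Psi\|=1+o(1)$ and $\|Y\|\le s'+o(1)$, uniformly in $(\Phi_j)$.

By \eqref{global}, the vector $Z'=(\A_\alpha-\lambda+i)^{-1}Z$ has norm $O(\alpha^{-1})$. Moreover, $\Psi-Z'\in\dom\A_\alpha$ and
\[
(\A_\alpha-\lambda)(\Psi-Z')=Y+iZ'.
\]
For large $\alpha$ we have thus found an $n$-dimensional space on whose non-zero elements $\|(\A_\alpha-\lambda)\,\cdot\,\|<s\|\cdot\|$. This gives $N(J,\A_\alpha)\ge n$.

\textit{Step 2:} Suppose that the endpoints of $J$ are not in $\spec\B$. By Step~1 we may assume that $N(J,\B)<\infty$. Then $\overline J\cap\spec\B$ is a finite set of eigenvalues, and $\sup J<z_*$ by \eqref{finite}.

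If $\lambda\in\overline J\setminus\spec\B$, the span of \eqref{span} is trivial for small $\kappa$. By Proposition~\ref{structure}, $\lambda$ is then not a limit of points of $\spec\A_\alpha$ along any sequence. Hence $\overline J\cap\spec\A_\alpha$ lies within distance $o(1)$ of $J\cap\spec\B$.

Assume that $N(J,\A_\alpha)>N(J,\B)$ along a sequence. Along a subsequence, there are then an eigenvalue $\lambda\in J$ of $\B$, of multiplicity $d$, and numbers $\kappa_\alpha\to0$, such that the spectral subspace of $\A_\alpha$ for $[\lambda-\kappa_\alpha,\lambda+\kappa_\alpha]$ has dimension greater than $d$. For small $\kappa$, the span of \eqref{span} has dimension at most $d$. The spectral subspace therefore contains a unit vector orthogonal to this span, contradicting Proposition~\ref{structure}. With Step~1, we conclude that $N(J,\A_\alpha)\to N(J,\B)$.

\textit{Step 3:} By \eqref{global} and Lemma~\ref{trace}, there is a $\lambda_0$ strictly below the spectra of $\B$ and of $\A_\alpha$, for all large $\alpha$. For $\lambda>\mu_n(\B)$, Step~1 with $J=(\lambda_0,\lambda)$ gives $\limsup\mu_n(\A_\alpha)\le\lambda$. For $\lambda_0<\lambda<\mu_n(\B)$ outside $\spec\B$, Step~2 gives $\liminf\mu_n(\A_\alpha)\ge\lambda$. Only finitely many points of $\spec\B$ lie below $\mu_n(\B)$, so \eqref{minmax} follows. Since $\mu_1(\B)=\min_\M z$, the case $n=1$ is \eqref{gse}.
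\end{proof}

\appendix

\section{The Isotropic Functional in Four Dimensions}\label{app}

In this Appendix we prove Theorem~\ref{thmB}. Let $\Omega=(-\Lambda,\Lambda)^3\times(0,1)$, with points $x=(y,z)$. Let $D_\infty$ be the interaction on $\R^4$, which has kernel $(4\pi^2|x-x'|^2)^{-1}$, and let
\[
g_*=\inf\big\{T(u)/D_\infty(|u|^2):\ u\in H^1(\R^4),\ \|u\|_2=1\big\}>0 .
\]
If $|u|^2$ is the standard Gaussian density, then $T(u)=1$ and $D_\infty(|u|^2)=(16\pi^2)^{-1}$. Hence $g_*\le16\pi^2$.

We use the known fact that the infimum is attained by a positive function $u$ that decays exponentially. Up to scaling, it is a ground state of the Choquard equation $-\Delta u+u=(|x|^{-2}*u^2)u$ on $\R^4$; see \cite{MVS}. By the equation, the $L^2$-tails of $\nabla u$ decay exponentially too.

We have $D\le D_\infty$ and $D(|\psi|^2)\le C\|\psi\|_{8/3}^4$. Hence Lemma~\ref{compact} and its proof remain valid for $0\le g<g_*$.

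\begin{lem}\label{bind}
There is a $g_1<g_*$ such that $\inf\En_{g_1}<\pi^2$ for all large $\Lambda$.
\end{lem}

\begin{proof}
Let $x_0=(0,1/2)$. Let $u_n$ be obtained from $n^2u(n(x-x_0))$ by a smooth cutoff at distance $n^{-1/2}$ from $x_0$, followed by normalization. By the exponential decay, $T(u_n)-g_*D_\infty(u_n^2)\to0$.

By the method of images, the Green function of the slab $\R^3\times(0,1)$ is the free one minus a function that is continuous near $(x_0,x_0)$. The value of this function at $(x_0,x_0)$ is
\[
\frac2{4\pi^2}\sum_{k\ge1}\frac{(-1)^{k+1}}{k^2}=\frac1{24}.
\]
At coupling $g_*$, the energy of $u_n$ in the slab therefore tends to $g_*/24\le2\pi^2/3$. We fix $n$, and then $g_1<g_*$, such that the energy at coupling $g_1$ is less than $\pi^2$. By \eqref{var}, $D(u_n^2)$ converges to its value in the slab as $\Lambda\to\infty$.
\end{proof}

\begin{lem}\label{slabbarrier}
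There is a $\tau_0>0$, independent of $\Lambda$, with the following property. If $0\le g\le g_*$, $\psi$ is normalized and $\tau:=T(\psi)-\pi^2\le\tau_0$, then $\En_g(\psi)\ge\pi^2+\tau/2$.
\end{lem}

\begin{proof}
Write $\psi=\sqrt2\,v(y)\sin(\pi z)+\omega$, with $\omega(y,\cdot)$ orthogonal to $\sin(\pi z)$. Then
\[
\tau=\|\nabla v\|_2^2+\|\nabla\omega\|_2^2-\pi^2\|\omega\|_2^2,\qquad\|\nabla\omega\|_2^2\ge4\pi^2\|\omega\|_2^2 .
\]
Hence $\|\nabla v\|_2^2+\|\nabla\omega\|_2^2+\|\omega\|_2^2\le C\tau$, and $\|v\|_2\le1$. The Gagliardo--Nirenberg inequality in $\R^3$ and the definition of $g_*$ give
\[
D(|v|^2)\le\pi^{-2}\|v\|_4^4\le C\tau^{3/2},\qquad D(|\omega|^2)\le g_*^{-1}\|\omega\|_2^2\|\nabla\omega\|_2^2\le C\tau^2 .
\]
Since $|\psi|^2\le4|v|^2+2|\omega|^2$ and the Green function is positive, $D(|\psi|^2)\le C(\tau^{3/2}+\tau^2)$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
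Take $\Lambda$ so large that Lemma~\ref{bind} applies and that
\[
\lambda_1=\pi^2+\frac{3\pi^2}{4\Lambda^2}<\pi^2+\frac{\tau_0}2 .
\]
Minimizers have energy at most $\lambda_1$. By Lemma~\ref{slabbarrier}, no minimizer with $0\le g\le g_1$ has $\tau=\tau_0$. For $g=0$ all minimizers have $\tau<\tau_0$. For $g=g_1$ they have $\tau>\tau_0$, by Lemmas~\ref{bind} and~\ref{slabbarrier}.

The set of $g\in[0,g_1]$ admitting a minimizer with $\tau\le\tau_0$ is closed, and so is the set of those admitting one with $\tau\ge\tau_0$. Both are non-empty and they cover $[0,g_1]$. They therefore meet at some $g\in(0,g_1)$, where minimizers of both kinds exist.
\end{proof}

\end{document}
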